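\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\par\noindent}

\title{Hua's fundamental theorem of geometry for\\ arbitrary smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Hua's four geometries of matrices over a field, and in Alexandrov's chronogeometry, two vectors are adjacent when their difference lies on the cone over a certain homogeneous projective variety. In each case the fundamental theorem says that a bijection preserving adjacency in both directions is semi-affine.

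We prove that this holds for every smooth irreducible variety that spans the ambient projective space, is different from it, and has a rational point. The ground field may be any large field of characteristic zero, for instance the real, complex or $p$-adic field, or any finite field of sufficiently big characteristic. No continuity is assumed. In particular, the adjacency graph alone determines the field, the vector space and the embedded variety.
\end{abstract}

\section{Introduction and statement of the main result}

Let $F$ be a field, $V=F^n$, and $X$ be a closed subvariety of the projective space $\PP(V)$, defined over $F$. Denote by $C\subset V$ the cone over $X$. Vectors $x,y\in V$ are called adjacent if $x\neq y$ and $x-y\in C$. This relation turns $V$ into a graph $\Gamma(X)$.

Let $F',V',X',C'$ be a second set of such data. A map $\phi:V\to V'$ preserves adjacency in both directions if $\phi(x)$ and $\phi(y)$ are adjacent exactly when $x$ and $y$ are. The obvious examples are the maps
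\begin{equation}\label{standard}
\phi(x)=Tx^\tau+b,\qquad x\in V,
\end{equation}
where $\tau:F\to F'$ is a field isomorphism applied to the coordinates, $b\in V'$, and $T$ is an invertible matrix that carries $X^\tau$ onto $X'$. We call them standard.

When $V$ is a space of rectangular matrices and $X$ is the Segre variety, adjacency means that the difference has rank one. The statement that all automorphisms of $\Gamma(X)$ are standard is then Hua's fundamental theorem \cite{Hua}. Its companions for symmetric, hermitian and alternate matrices (see \cite{Wan}) correspond to the Veronese variety, a twisted Segre variety and the Grassmannian of lines. Quadrics give Alexandrov's theorem on light cones \cite{Ale} and its extension by Lester \cite{Les}. Spaces of tensors and of symmetric tensors have been treated by Chooi, Lau and Lim \cite{CLL1,CLL2}.

For rectangular matrices, even over division rings, the assumptions on $\phi$ have been weakened considerably. Huang and Wan \cite{HuW} showed that a bijection need only preserve adjacency in one direction. \v Semrl \cite{Sem}, de Seguins Pazzis and \v Semrl \cite{SPS}, and Huang and Zhao \cite{HuZ} removed bijectivity. In particular, by \cite{SPS}, if all endomorphisms of the division ring are surjective, then every adjacency preserver is standard or degenerate.

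All these theorems recover the linear structure of $V$ from a single relation. Their proofs depend on the geometry at hand, usually through a list of its maximal adjacent sets. Our aim is to find the general fact behind them. We assume only the following:
\begin{itemize}
\item[$(*)$] $X$ is smooth and geometrically irreducible, it spans $\PP(V)$, it is different from $\PP(V)$, and it has an $F$-point.
\end{itemize}
A field is called large \cite{Pop} if every smooth curve over it that has a rational point has infinitely many. Algebraically closed, real closed, henselian and pseudo-finite fields are large. The next example shows why we need smoothness, a condition on the field, and surjectivity.

\begin{example}\label{examples}
(a) Let $C$ consist of the pairs $(A,w)\in M_{2\times3}(F)\times F^3$ with $\operatorname{rank}A\le1$ and $Aw=0$. This cone is irreducible, but $X$ is singular. If $a_1,a_2$ denote the rows of $A$, then $(A,w)\mapsto(A,w+a_1\times a_2)$ is an automorphism of $\Gamma(X)$ that fixes $0$ and is not additive.

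(b) Let $X$ be a smooth complex plane cubic and $F=\Com(t)$. Then $X(F)=X(\Com)$. Hence every $\Com$-linear bijection of $F$, applied to the coordinates, is an automorphism of $\Gamma(X)$. Most of these are not standard.

(c) Let $q$ be a nondegenerate indefinite quadratic form on $V=\Rea^n$, $n\geq3$, and put $Q(y,z,\alpha,\beta)=q(y)+q(z)-\alpha\beta$ on $V\oplus V\oplus\Rea^2$. Given any function $g:V\to[0,\infty)$, set $\phi(x)=(x,\,g(x)x,\,g(x),\,g(x)q(x))$. Then
$$Q(\phi(x)-\phi(y))=(1+g(x)g(y))\,q(x-y),$$
so $\phi$ preserves adjacency in both directions. Thus the dichotomy of \cite{SPS} already fails for maps between two quadrics.
\end{example}

Here is our main result.

\begin{theorem}\label{main}
Let $F$ and $F'$ be large fields of characteristic zero, and let $X\subset\PP(V)$ and $X'\subset\PP(V')$ satisfy $(*)$. Then every surjective map $\phi:V\to V'$ that preserves adjacency in both directions is standard.

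In particular, the abstract graph $\Gamma(X)$ determines the field $F$, the dimension of $V$, and the variety $X$ up to semilinear projective equivalence.
\end{theorem}

Over these fields the theorem covers all the geometries listed above. It also applies to the variety of highest weight vectors in any irreducible representation of a split reductive group, unless that variety is the whole projective space. But $X$ need not have any symmetry. For hypersurfaces we obtain Alexandrov's theorem in every degree.

\begin{corollary}
Let $P$ be a real form of degree at least $2$ in $n\geq3$ variables that has a nontrivial real zero and defines a smooth complex hypersurface. Let $\phi$ be a bijection of $\Rea^n$ such that $P(\phi(x)-\phi(y))=0$ if and only if $P(x-y)=0$. Then $\phi$ is affine, and its linear part multiplies $P$ by a constant.
\end{corollary}

In positive characteristic we have the following.

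\begin{theorem}\label{finite}
For all positive integers $N$ and $d$ there is a number $p_0$ with the following property. Let each of $F,F'$ be a finite or large field of characteristic at least $p_0$. Let $V,V'$ have dimension at most $N$, and let $X,X'$ satisfy $(*)$ and be defined by forms of degree at most $d$. Then every surjective map $V\to V'$ that preserves adjacency in both directions is standard.
\end{theorem}

In this generality adjacent sets need not be contained in linear subspaces of $C$, and we do not try to classify them. We show instead that $\phi$ conjugates each translation to a map which is algebraic at every point. Then we prove that such automorphisms are affine. This makes $\phi$ additive, and a separate argument recovers the scalars.

Two other lines of work are close to ours. Hwang and Mok \cite{HM1,HM2} and Fu and Hwang \cite{FuH} studied holomorphic maps and vector fields that preserve a field of cones. The use of the Gauss map to recognize lines comes from their theory, and Lemma \ref{prolong} is a variant of their results on prolongations. Zilber \cite{Zil} and Castle and Hasson \cite{CaH} reconstruct a semiabelian variety over an algebraically closed field from its abstract group together with a subvariety. There the group law is part of the data, whereas here it has to be found. We use a saturated extension as they do, but no trichotomy theorem.

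We do not know whether Theorem \ref{main} holds in small characteristic, or whether, as in \cite{HuW}, one direction suffices for a bijection.

\section{Notation and basic definitions}

In Sections 2 and 3, $F$ is a large field of characteristic zero and $X$ satisfies $(*)$. We now regard $V$, $C$ and linear subspaces as varieties, and write $V(E)$, $C(E)$ for their points over a field $E$. Topological terms refer to the Zariski topology. A smooth irreducible variety with a point over a large field has a dense set of such points \cite{Pop}. In particular, $C(F)$ is dense in $C$.

Put $m=\dim C$, so that $2\le m<n$. For nonzero $v\in C$, let $T_v\subset V$ be the tangent space to $C$ at $v$. It depends only on $[v]\in X$. The linear maps $h$ with $hv\in T_v$ for all such $v$ form the Lie algebra $\aut(C)$ of the group of linear automorphisms of $C$. We use four standard facts.
\begin{itemize}
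\item[(G1)] $X$ is not a cone, since a vertex $v$ would give $C\subset T_v$. Consequently, no nonzero translation maps $C$ into itself.
\item[(G2)] For $u$ in a dense open subset of $C$, the equality $T_w=T_u$ implies $[w]=[u]$. This is Zak's theorem that the Gauss map is finite and birational \cite[Chapter I, \S2]{Zak}.
\item[(G3)] There is a dense open subcone $C^\circ\subset C\setminus\{0\}$ with the following property. For $v\in C^\circ$, every line $\ell\subset X$ through $[v]$ has normal bundle of the form $\cO(1)^a\oplus\cO^b$, and the scheme of lines of $X$ through $[v]$ is smooth of dimension $a$ at $\ell$ \cite[II.1.7 and II.3.11]{Kol}.
\item[(G4)] A vector bundle on a projective space that is trivial on all lines through one point is trivial \cite[Chapter I, Theorem 3.2.1]{OSS}.
\end{itemize}

A linear subspace $L\subset C$ of dimension $r\geq1$ is called \emph{regular} if the normal bundle of $\PP(L)$ in $X$ is trivial. This always holds for $r=1$. The sections of this bundle then form a subspace $\Sigma\subset\operatorname{Hom}(L,V/L)$ of dimension $m-r\geq1$, and over any field extension
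\begin{equation}\label{nonsing}
\sigma\mapsto\sigma(w)\ \text{ is an isomorphism of $\Sigma$ onto $T_w/L$, for each $w\in L\setminus\{0\}$.}
\end{equation}
Thus $(\sigma,w)\mapsto\sigma(w)$ defines a morphism $\PP(\Sigma)\times\PP(L)\to\PP(V/L)$. It is finite, because $\cO(1)$ pulls back to an ample bundle. Moreover,
\begin{equation}\label{gaussL}
\text{if $w,w'\in L\setminus\{0\}$ and $T_w=T_{w'}$, then $[w]=[w']$.}
\end{equation}
Indeed, there is an automorphism $a$ of $\Sigma$ with $\sigma(w')=(a\sigma)(w)$ for all $\sigma$. If $\sigma$ is an eigenvector of $a$ with eigenvalue $c$, then $\sigma(w'-cw)=0$, whence $w'=cw$.

We let $K$ be an $|F|^+$-saturated elementary extension of $F$. It is large, and $F$ is algebraically closed in it. A subfield $k$ with $F\subset k\subset K$ is \emph{small} if $|k|=|F|$. A point $x\in V(K)$ is generic over $k$ if $k(x)/k$ has transcendence degree $n$. A direction $v\in C(K)$ is generic over $k$ if $k(v)/k$ has transcendence degree $m$. By density and saturation, both exist over every small field. When $k$ is not mentioned, it is $F$.

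\begin{lemma}\label{growth}
Let $z\in V(K)$ have transcendence degree $d$ over a small field $k$, and let $w\in C(K)$ be a generic direction over $k(z)$. Then $z+w$ has transcendence degree at least $\min(d+1,n)$ over $k$.
\end{lemma}

\begin{proof}
If $Y$ is the locus of $z$ over $\bar k$, then the locus of $z+w$ is the closure of $Y+C$. If this has dimension $d$, then $Y+C=Y$. As $C$ spans $V$, this forces $Y=V$.
\end{proof}

\section{Proof of the main result}

\subsection{Basic results on hulls}

For $Z\subset V(F)$, let $Z^\perp$ be the set of all $x\in V(F)$ with $x-Z\subset C$. We call $Z^{\perp\perp}$ the \emph{hull} of $Z$. Since $x-z\in C$ means that $x$ and $z$ are equal or adjacent, graph isomorphisms preserve hulls. For nonzero $v\in C(F)$, let $L_v$ be the intersection of all maximal $F$-subspaces of $C$ that contain $v$. The first lemma holds over any infinite field, in particular over $K$.

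\begin{lemma}\label{hull}
The hull of any infinite subset of the line $x+Fv$ is $x+L_v(F)$. Moreover, $L_v(F)=Z^\perp$ for some finite set $Z$.
\end{lemma}

{\sloppy
\begin{proof}
We may take $x=0$. If $Y\subset Fv$ is infinite, then $Y^\perp$ is the set of all $z$ with $\spn(z,v)\subset C$. This is the union of the maximal subspaces $M\subset C$ containing $v$. Now $w-M\subset C$ means $Fw+M\subset C$, that is, $w\in M$. This proves the first claim. The second follows because the Zariski topology is noetherian.
\end{proof}}

\begin{lemma}\label{dichotomy}
Let $v\in C^\circ(F)$. Then either $L_v=Fv$, or $L_v$ is regular and is the only maximal $F$-subspace of $C$ containing $v$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\PP(V/Fv)$ be the smooth scheme of lines of $X$ through $[v]$, and assume that $w\in L_v(F)\setminus Fv$. Every other $F$-point of $\Lambda$ is joined to $[w]$ by a line contained in $\Lambda$. Hence all $F$-points of $\Lambda$ lie on the component $\Lambda_0$ through $[w]$. They are dense in $\Lambda_0$, so $\Lambda_0$ is a cone with vertex $[w]$. Being smooth, it is linear, say $\Lambda_0=\PP(M/Fv)$. Then $M\subset C$ contains every $F$-subspace of $C$ through $v$, and so $M=L_v$.

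Put $r=\dim M$, and let $\ell\subset\PP(M)$ be a line through $[v]$. By (G3), its normal bundle in $X$ is $\cO(1)^{r-2}\oplus\cO^b$. Its normal bundle in $\PP(M)$ is $\cO(1)^{r-2}$. The quotient is globally generated of degree zero, hence trivial. Now apply (G4).
\end{proof}

We call $L=L_v$ \emph{admissible} if it is regular and there is a dense open set $U\subset C\setminus L$ such that, for all $u\in U(F)$,
\begin{itemize}
\item[(a)] the variety $(u+L)\cap C$ has dimension at most one;
\item[(b)] every two-dimensional $F$-subspace of $C\cap(Fu\oplus L)$ lies in $L$.
\end{itemize}
As $K$ is an elementary extension, (b) then holds for $K$-subspaces too. Note also that (b) implies $L_u\cap L=0$.

\begin{lemma}\label{admissible}
The admissible subspaces span $V$.
\end{lemma}

\begin{proof}
If $L_v=Fv$, then $L_v$ is admissible by (G1). So we are done if such $v$ are dense in $C$. Otherwise there is a dense open subcone $C^1\subset C^\circ$ such that the second case of Lemma \ref{dichotomy} holds throughout $C^1(F)$. We show that $L=L_v$ is admissible for every $v\in C^1(F)$.

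Let $\pi:C\to V/L$ be the projection. The closure of $\pi(C)$ is a cone. It contains $T_w/L$ for each nonzero $w\in L$, as one sees from formal arcs in $C$ through $w$. By \eqref{nonsing} and the finiteness noted after it, this closure has dimension at least $m-1$. On the other hand,
$$\Delta=\{\sigma(w):\ \sigma\in\Sigma,\ w\in L\setminus C^1\}$$
is closed and of dimension at most $m-2$. So there is a dense open $U\subset C$ on which (a) holds and $\pi(u)\notin\Delta$.

Let $u\in U(F)$, and suppose that an $F$-plane $\Pi$ violates (b). Then $\Pi\cap L=Fw$ with $w\neq0$. We have $\Pi\subset T_w$, so $\pi(u)\in T_w/L$, and hence $w\in C^1$. Since $L$ is a hull containing $Fw$, we have $L_w\subset L$. But $L_w$ contains every $F$-subspace of $C$ through $w$. Thus $\Pi\subset L$, a contradiction.
\end{proof}

\subsection{The action of an adjacency preserver on parallel hulls}

\begin{lemma}\label{rigid}
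Let $L$ be admissible, and let $G$ be the group of all $K$-linear automorphisms $g$ of $V(K)$ with $gC=C$ and $(g-1)V\subset L$.
\begin{itemize}
\item[(i)] There is an $F$-linear projection $P$ of $V$ onto $L$ such that every $g\in G$ equals $1+(c-1)P$ for some $c\in F^\times$.
\item[(ii)] Let $f:V(F)\to L(K)$ satisfy $f(0)=0$. Assume that $x\mapsto x+f(x)$ is injective and sends adjacent vectors to adjacent vectors. Then it is the restriction of an element of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $g$ be any linear map with $gC\subset C$ and $(g-1)V\subset L$. If $w\in L$ and $gw\neq0$, then $gT_w\subset T_{gw}$. As $g$ is the identity modulo $L$, we get $T_w=T_{gw}$. By \eqref{gaussL}, every nonzero vector of $L$ is an eigenvector of $g$. So $g$ acts on $L$ as a scalar $c(g)$.

(i) If $g\in G$ and $c(g)=1$, then $g^j=1+j(g-1)$. For $u\in U(F)$ it follows that $C$ contains $\spn(u,(g-1)u)$, so $(g-1)u=0$ by (b). As $U(F)$ spans $V$, we get $g=1$. Thus $c$ is injective and $G$ is abelian. The maps $(g-1)/(c(g)-1)$, for $g\neq1$, are commuting projections onto $L$, so they all equal one projection $P$. Choose $u\in U(F)$ with $Pu\neq0$. Then $u+(c(g)-1)Pu\in C$ for all $g\in G$, so $G$ is finite by (b). Since $G$ is defined over $F$, its elements are algebraic over $F$, hence $F$-rational.

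(ii) Fix $x\in V(F)$ and $u\in U(F)$. We claim that the set
$$Y=\{tu+f(x+tu):t\in F\}$$
lies on a line. It meets each coset of $L$ at most once, and its differences lie in the cone $C\cap(Ku\oplus L)$. By (a), the components of this cone other than $L$ have dimension at most two.

Let $Y_0$ be a component of positive dimension of the closure of $Y$, and let $D$ be the closure of $Y_0-Y_0$. Both are geometrically irreducible and defined over $K$. Moreover $D\not\subset L$, so $\dim D\leq2$, and $D$ is not a plane by (b).

Suppose that $\dim D>\dim Y_0$. Then $Y_0$ is a curve, and $D$ is a component of our cone, hence itself a cone. For general $y,y'\in Y_0$, the tangent plane of $D$ at $y-y'$ contains $y-y'$ and the tangent directions of $Y_0$ at $y$ and $y'$. So any two tangent lines of $Y_0$ are coplanar. In characteristic zero this makes $Y_0$ a plane curve and $D$ a plane, which is excluded.

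Therefore $D=Y_0-y$ for all $y\in Y_0$. So $D$ is a group, hence a linear subspace, and $Y_0$ is a line. A point of $Y$ outside this line would produce a plane violating (b). This proves the claim.

It follows that $t\mapsto f(x+tu)$ is affine. For $u,u'\in U(F)$ we can therefore write
$$f(x+su+tu')=f(x)+sa+ta'+st\,a'',\qquad s,t\in F,$$
with $a,a',a''\in L(K)$. Then $u+a+ta''\in C$ for all $t\in F$, so $a''=0$ by (b). As $U(F)$ spans $V$, the map $f$ is $F$-linear. The $K$-linear extension $g$ of $1+f$ maps $C$ into $C$, by density. Injectivity gives $c(g)\neq0$, so $g\in G$.
\end{proof}

\begin{proposition}\label{frames}
Let $F\subset k\subset K$, and let $\theta:V(k)\to V(K)$ be an injective map that sends adjacent vectors to adjacent vectors and is the identity on $V(F)$. Then $\theta(x+a)=\theta(x)+a$ for all $x\in V(k)$ and $a\in V(F)$.
\end{proposition}

\begin{proof}
Let $g$ be an $F$-linear automorphism of $C$. Say that $x\in V(k)$ has type $g$ if $\theta(x+a)=\theta(x)+ga$ for all $a\in V(F)$. In that case, for each nonzero $u\in C(F)$,
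\begin{equation}\label{type}
\theta(x+L_u(k))\subset\theta(x)+gL_u(K).
\end{equation}
Indeed, write $L_u(F)=Z^\perp$ with $Z$ finite. The same conditions define $L_u(K)$ in $V(K)$. If $y\in L_u(k)$, then $y-Z\subset C$, and hence $\theta(x+y)-\theta(x)-gZ\subset C$.

The origin has type $1$, and we must show that every point does. Let $L$ be admissible, with $U$, $G$, $P$ as above. The vectors $Pu$, $u\in U(F)$, span $L$. By Lemma \ref{admissible}, it suffices to prove that if $x$ has type $1$, then so does $x+y$ for every nonzero $y=tPu$ with $t\in k$.

For $a\in V(F)$ the point $x+a$ has type $1$, so \eqref{type} gives $\theta(x+y+a)\in\theta(x)+a+L(K)$. Lemma \ref{rigid} thus applies to
$$f(a)=\theta(x+y+a)-\theta(x+y)-a.$$
It shows that $x+y$ has type $g=1+(c-1)P$ for some $g\in G$.

Suppose that $c\neq1$, and put $s=t/(c-1)$. Then $(x+y)+su=x+s\,gu$. Apply \eqref{type} at $x+y$ and at $x$, noting that $L_{gu}=gL_u$. The image of this point lies in both $\theta(x+y)+gL_u(K)$ and $\theta(x)+gL_u(K)$. Therefore $\theta(x+y)-\theta(x)$ belongs to
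$$gL_u\cap L=g(L_u\cap L)=0.$$
This contradicts injectivity.
\end{proof}

\subsection{The initial reduction}

Call an automorphism $\psi$ of the graph on $V(K)$ \emph{algebraic} if, for every $x\in V(K)$, the fields $F(x)$ and $F(\psi(x))$ have the same algebraic closure. We do not require that $\psi$ be given by the same formula at different points.

Now let $\phi:\Gamma(X)\to\Gamma(X')$ be an isomorphism, with $F'$ and $X'$ as in Theorem \ref{main}. Note that $|F|=|F'|$. We take an $|F|^+$-saturated elementary extension $(K,K',\phi)$ of the two-sorted structure $(F,F',\phi)$. The extended map $\phi:V(K)\to V'(K')$ is again a graph isomorphism.

\begin{proposition}\label{reduction}
For each $a\in V(F)$, the automorphism
$$\psi_a:y\mapsto\phi(\phi^{-1}(y)+a)$$
of $V'(K')$ is algebraic.
\end{proposition}

\begin{proof}
Since $\psi_a^{-1}=\psi_{-a}$, it suffices to show that $\phi(x+a)$ is algebraic over $k_0=F'(\phi(x))$ for each $x\in V(K)$. Suppose that a coordinate $\alpha$ of $\phi(x+a)$ is not. Put $k=F(x)$, and let $k_1\subset K'$ be the small field generated by the coordinates of all points of $\phi(V(k))$.

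We claim that some $k_0$-embedding $\rho:k_1\to K'$ moves $\alpha$. (This is a familiar property of large fields; compare \cite{Feh}.) By saturation, it suffices to find a $k_0$-homomorphism $A\to K'$ moving $\alpha$ for each finitely generated subalgebra $A\subset k_1$ containing $\alpha$. After a localization, $\operatorname{Spec}A$ is smooth over $\operatorname{Spec}k_0[\alpha]$. The inclusion $A\subset K'$ is a point of the smooth variety $\operatorname{Spec}(A\otimes_{k_0}K')$. On the component through this point, $K'$-points are dense and the function $\alpha$ is not constant. The claim follows.

Let $\rho$ act on coordinates. The map $\theta=\phi^{-1}\circ\rho\circ\phi:V(k)\to V(K)$ satisfies the assumptions of Proposition \ref{frames}, and it fixes $x$. Hence it fixes $x+a$. This means that $\rho$ fixes $\phi(x+a)$, a contradiction.
\end{proof}

\subsection{The key lemma}

We begin with an infinitesimal statement, over an algebraically closed extension of $F$.

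\begin{lemma}\label{prolong}
Let $S:V\times V\to V$ be symmetric and bilinear. Assume that $S_a=S(a,\cdot)\in\aut(C)$ for all $a\in V$, and that $S(v,v)=0$ for all $v\in C$. Then $S=0$.
\end{lemma}

\begin{proof}
Let $v\in C\setminus\{0\}$. Differentiating $S(v,v)=0$ gives $S_vT_v=0$. Since $S_vV\subset T_v$, we have $S_v^2=0$.

We show next that $S_a$ is nilpotent for every $a\in V$. Let $\fg$ be the space of polynomial vector fields $\xi$ on $V$ such that $d\xi_x\in\aut(C)$ and $d^2\xi_x(v,v)=0$ for all $x\in V$ and $v\in C$. In a basis chosen from $C$, such fields are affine in each coordinate, so $\fg$ is finite-dimensional. Differentiating the two conditions gives
$$d^2\xi_x(a,\cdot)\in\aut(C),\qquad d^2\xi_x(v,T_v)=0,\qquad d^3\xi_x(v,v,\cdot)=0,$$
and these show that $\fg$ is closed under brackets.

The algebra $\fg$ contains the constant fields, the Euler field $E$, and the field $\xi(x)=\frac12S(x,x)$. Let $\kappa$ be its Killing form. In the grading by $\ad E$, the field $\xi$ has degree $1$, so it can pair nontrivially only with constant fields. For $v\in C$,
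$$\kappa(\xi,v)=\kappa([E,\xi],v)=\kappa(E,[\xi,v])=\pm\operatorname{tr}(\ad E\circ\ad S_v)=0,$$
because $\ad S_v$ is nilpotent and commutes with $\ad E$. As $C$ spans $V$, the field $\xi$ is in the kernel of $\kappa$, hence in the radical $\mathfrak r$ of $\fg$. Elements of $[\fg,\mathfrak r]$ act nilpotently in every finite-dimensional representation \cite[Chapter I, \S5]{Bou}. So $S_a=\pm[\xi,a]$ is nilpotent.

Suppose now that $w=S(u,v)\neq0$ for some $u,v\in C$. Then $C$ contains $\exp(tS_u)v=v+tw$, and likewise $u+tw$, for all $t$. Hence $w\in C$ and $u,v\in T_w$. As $C$ is smooth at $w$, it contains a formal arc $\gamma=w+t(u+v)+t^2a+\cdots$. The coefficient of $t^2$ in $S(\gamma,\gamma)=0$ gives $S_aw=-w$, which contradicts nilpotency. Thus $S$ vanishes on $C\times C$, and so $S=0$.
\end{proof}

\begin{proposition}\label{key}
Every algebraic automorphism $\psi$ of the graph on $V(K)$ is an affine map defined over $F$.
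\end{proposition}

\begin{proof}
Call $(x,v)$ a \emph{generic pair} if $x\in V(K)$ is generic and $v\in C(K)$ is a generic direction over $F(x)$. All derivations below are $F$-derivations $\partial:K\to K$. For a generic pair, $(\partial x,\partial v)$ takes every value in $V(K)\times T_v(K)$.

For generic $x$, the partial derivatives of $F(x)$ extend uniquely to its algebraic closure in $K$. Let $J_x$ and $H_x$ be the resulting first and second derivatives of $\psi(x)$. Their entries are algebraic over $F(x)$. The matrix $J_x$ is invertible, $H_x$ is symmetric, and
$$\partial\psi(x)=J_x\partial x,\qquad\partial J_x=H_x(\partial x,\cdot).$$

\step{1}{The direction of the image of an edge.}
Let $(x,v)$ be a generic pair, and put $y=x+v$ and $v'=\psi(y)-\psi(x)$. Then $(y,-v)$ and $(\psi(x),v')$ are generic pairs too. Differentiating $v'\in C$, first with $\partial x=0$ and then with $\partial y=0$, gives
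$$J_yT_v=T_{v'}=J_xT_v.$$
By (G2), the point $[v']$ is therefore algebraic over $F(x,[v])$. A derivation with $\partial x=0$ and $\partial v=v$ kills this field, so $J_yv=\partial v'\in Kv'$. By symmetry, $J_xv\in Kv'$. Thus there are $c,c'\in K^\times$ with
\begin{equation}\label{edge}
\psi(y)-\psi(x)=c\,J_xv=c'J_yv.
\end{equation}
In particular, $J_xC=C$.

\step{2}{A formula for $\psi$ on generic edges.}
As $m\geq2$, we can choose $w\in T_v\setminus Kv$. Differentiating \eqref{edge} with $\partial x=0$ and $\partial v=w$ gives $J_yw\equiv cJ_xw$ modulo $Kv'$. By symmetry, $J_xw\equiv c'J_yw$. Hence $cc'=1$, and
\begin{equation}\label{square}
J_yv=c^2J_xv.
\end{equation}
Next take $\partial x=v$ and $\partial y=0$, so that $\partial v=-v$. From \eqref{edge} we get
$$-J_xv=(\partial c-c)J_xv+cH_x(v,v).$$
Therefore $H_x(v,v)=2\lambda J_xv$ for a scalar $\lambda=\lambda_x(v)$, and $\partial c=c-1-2c\lambda$. From \eqref{square} we get $\partial c=-c\lambda$. Comparing the two expressions yields $c(1-\lambda)=1$, that is,
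\begin{equation}\label{formula}
\psi(x+v)=\psi(x)+\frac{J_xv}{1-\lambda_x(v)}.
\end{equation}

\step{3}{A formula for $\psi$ on generic lines.}
For a generic pair $(x,v)$, define a morphism from $\PP^1$ to the projective completion of $V$ by
$$h_{x,v}(t)=\psi(x)+\frac{t\,J_xv}{1-t\lambda_x(v)}.$$
We claim that, for $t\in K$,
\begin{equation}\label{line}
\psi(x+tv)=h_{x,v}(t)\quad\text{whenever $(x+tv,v)$ is a generic pair.}
\end{equation}
Choose $s\in K$ transcendental over $F(x,v,t)$. Apply \eqref{formula} to the generic pairs $(x,sv)$ and $(x+tv,(s-t)v)$. Since $\lambda_x$ is homogeneous of degree one, this gives
$$h_{x,v}(s)=\psi(x+sv)=h_{x+tv,v}(s-t).$$
The outer equality is an identity of rational functions of $s$. Putting $s=t$ proves \eqref{line}.

\step{4}{There are no poles.}
Suppose that $\lambda_x(v)\neq0$ for some generic pair. Put $t_0=1/\lambda_x(v)$, $z=x+t_0v$ and $v'=J_xv$. Then $h_{x,v}(t_0)$ is the point at infinity $[v']$. In this step, hulls and the subspaces $L_u$ are formed over $K$. Choose a generic direction $w$ over a small field containing the coordinates of $x$, of $v$ and of a basis of $L_v$. Then $w\notin L_v$.

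Fix $t\in F$. By \eqref{line}, the points $\psi(x+tv+jw)$, $j\in F$, are collinear, and they equal $h_{x+jw,v}(t)$. Collinearity is a closed condition and $F$ is infinite. So the points $h_{x+jw,v}(t_0)$, $j\in F$, are collinear as well. For $j=0$ the point is $[v']$.

The vector $z$ has transcendence degree at least $n-1$ over $F(v)$. By Lemma \ref{growth}, $(z+jw,v)$ is a generic pair for $j\neq0$. Hence $h_{x+jw,v}(t_0)=\psi(z+jw)$ for those $j$. Thus $\psi$ maps an infinite subset of $z+Kw$ into a line of direction $v'$. By \eqref{line}, it also maps an infinite subset of $z+Kv$ into a line of direction $v'$. Taking hulls, we obtain
$$\psi(z+L_w)=\psi(z)+L_{v'}=\psi(z+L_v).$$
So $L_w=L_v$, a contradiction. Therefore $\lambda_x(v)=0$ for all generic pairs.

\step{5}{The second derivative vanishes.}
Let $x$ be generic and put $S=J_x^{-1}H_x$. By Step 4, $S(v,v)=0$ on $C$. For nonzero $v\in C(F)$, differentiating $J_xv\in C$ gives $H_x(a,v)\in T_{J_xv}=J_xT_v$ for all $a$. By density, $S_a\in\aut(C)$. Lemma \ref{prolong} now yields $H_x=0$.

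So $J_x$ and $\psi(x)-J_xx$ are killed by all derivations, and their entries lie in $F$. In other words, the affine map
$$\alpha_x:y\mapsto\psi(x)+J_x(y-x)$$
is defined over $F$, and it agrees with $\psi$ at $x$.

\step{6}{The map $\alpha_x$ does not depend on $x$.}
If $(x,v)$ and $(x+tv,v)$ are generic pairs, then $\alpha_x$ and $\alpha_{x+tv}$ agree at the generic point $x+tv$, by \eqref{line}. Hence they are equal.

Now let $x,x'$ be any generic points. Choose a basis $u_1,\dots,u_n$ of $V(K)$ consisting of generic directions, and write $x'-x=\sum t_iu_i$. Let $k=F(x,x',u_1,\dots,u_n)$. Choose directions $v_1,\dots,v_n$, each generic over $k$ and the preceding ones, and put $y=\sum v_i$. Adding the $v_i$ one at a time shows that $\alpha_x=\alpha_{x+y}$ and $\alpha_{x'}=\alpha_{x'+y}$. By Lemma \ref{growth}, $y$ is generic over $k$. So we may also add the $t_iu_i$ one at a time, which gives $\alpha_{x+y}=\alpha_{x'+y}$. Denote the common map by $\alpha$ and its linear part by $J$.

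\step{7}{$\psi$ coincides with $\alpha$.}
We use downward induction on the transcendence degree of $y$, the generic case being known. Let $y$ be non-generic, and let $w$ be a generic direction over $F(y,\psi(y))$. By Lemma \ref{growth} and induction, $\psi(y+w)=\alpha(y)+Jw$. Hence $\alpha(y)-\psi(y)+Jw\in C$. As $w$ is generic and $JC=C$, the translation by $\alpha(y)-\psi(y)$ maps $C$ into itself. By (G1), $\psi(y)=\alpha(y)$.
\end{proof}

\subsection{Reduction to an additive map}

\begin{proposition}\label{additive}
Every isomorphism $\phi:\Gamma(X)\to\Gamma(X')$ with $\phi(0)=0$ is additive.
\end{proposition}

\begin{proof}
By Propositions \ref{reduction} and \ref{key}, the maps $\psi_a$ are affine. They form an abelian group acting simply transitively on $V'(F')$. We use the correspondence between such groups and radical rings \cite{CDS}.

For $x=\phi(a)$, write $\psi_a(y)=x+M_xy$, where $M_xC'=C'$. As the $\psi_a$ commute, $(M_x-1)y=(M_y-1)x$. Denote this vector by $xy$. The product so defined is bilinear and commutative. It is associative because the $M_x$ commute. It has no nonzero idempotent $e$, since $M_{-e}$ would kill $e$. So $V'(F')$ is a nilpotent algebra.

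Consequently $\chi(x)=x(1+x)^{-1}=x-x^2+\cdots$ is a polynomial map, with polynomial inverse $x\mapsto x(1-x)^{-1}$. Moreover,
$$\chi(x)-\chi(y)=M_x^{-1}M_y^{-1}(x-y).$$
Thus $\chi$ is an algebraic automorphism of the graph on $V'(K')$. By Proposition \ref{key} it is affine. Hence $x^2=0$ for all $x$, and the product is zero. This says that $\phi(a+b)=\psi_a(\phi(b))=\phi(a)+\phi(b)$.
\end{proof}

\subsection{Completing the reduction to the standard case}

It remains to recover the scalars. Example \ref{examples}(b) shows that the density of $C(F)$ is not enough for this, so we need a stronger form of it.

Let $R$ be a finite-dimensional commutative algebra over a field $\Omega$, and let $\rho:F\to R$ be a ring homomorphism whose image spans $R$. Let $Y$ be a smooth geometrically irreducible quasi-projective $F$-variety. The $R$-points of $Y$ are the points of a smooth irreducible $\Omega$-variety $Y_R$ of dimension $\dim Y\cdot\dim R$, the Weil restriction.

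\begin{lemma}\label{density}
If $Y$ has an $F$-point, then $\rho(Y(F))$ is dense in $Y_R$.
\end{lemma}

\begin{proof}
After shrinking $Y$, we have an \'etale map $h:Y\to\mathbb{A}^d$ and a point $y_0\in Y(F)$. By comparing dimensions, it suffices to show that $\rho(h(Y(F)))$ is dense in $R^d$. Let a polynomial of degree at most $D$ vanish on this set. Choose $z_j\in F^d$ such that the $\rho(z_j)$ form an $\Omega$-basis of $R^d$, and let $Z$ be the set of all sums $\sum n_jz_j$ with integers $0\le n_j\le D$.

The equations $h(y_z)=h(y_0)+\varepsilon z$, for $z\in Z$, define a curve that is \'etale over the $\varepsilon$-line. It has an $F$-point with $\varepsilon=0$, and hence one with $\varepsilon\neq0$. For this $\varepsilon$, the vectors $\rho(\varepsilon z_j)$ again form a basis of $R^d$. The polynomial vanishes on a grid with $D+1$ points along each of them, so it is zero.
\end{proof}

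We now fix a family $(L_b)_{b\in B}$ of regular subspaces of $C$. If $C$ contains a regular $F$-subspace of dimension $r\geq2$, then the scheme of $r$-dimensional subspaces of $C$ is smooth at this point, since the normal bundle has no $H^1$. We let $B$ be a smooth irreducible neighbourhood consisting of regular subspaces. Otherwise we let $B=\PP(C^\circ)$, with $L_{[v]}$ the line spanned by $v$.

In both cases $B$ has an $F$-point, and its tangent space at $b$ is the space $\Sigma$ of $L_b$. By \eqref{nonsing}, the projection from
$$\mathcal L=\{(b,w):\ b\in B,\ w\in L_b\setminus\{0\}\}$$
to $C$ is \'etale.

Moreover, for $b\in B(F)$, the space $L_b$ is an intersection of maximal $F$-subspaces of $C$. In the second case this is Lemma \ref{dichotomy}. In the first case $L_b$ is itself maximal: a larger subspace of $C$ would lie in $T_w$ for all nonzero $w\in L_b$, contradicting the finiteness noted after \eqref{nonsing}.

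\begin{lemma}\label{linear}
Let $e:V(F)\to V(F)$ be an additive map with $e(L_b(F))\subset L_b(F)$ for all $b\in B(F)$. Then $e$ is $F$-linear.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of all such maps. For $t\in F$, define an operator on $\mathcal E$ by $(D_te)(x)=e(tx)-te(x)$. These operators commute and depend additively on $t$.

We first show that $D_t$ is nilpotent. Let $A=F\otimes_\Rat F$, let $L_b^0\subset V^*$ be the annihilator of $L_b$, and consider the finitely generated $A$-module
$$Q=\bigl(V(F)\otimes_\Rat V^*(F)\bigr)\Big/\sum_{b\in B(F)}L_b(F)\otimes_\Rat L_b^0(F).$$
Each $e\in\mathcal E$ defines an additive map $x\otimes\beta\mapsto\beta(e(x))$ from $Q$ to $F$. Under this identification, $D_t$ is induced by $\delta=t\otimes1-1\otimes t$.

If $\delta$ is not nilpotent on $Q$, then some prime in the support of $Q$ does not contain $\delta$. Its residue field $\Omega$ receives two distinct embeddings $\rho_1,\rho_2$ of $F$, and $Q\otimes_A\Omega\neq0$. So there is a nonzero $\Omega$-linear map $g:V^{\rho_1}\to V^{\rho_2}$ with $gL_b^{\rho_1}\subset L_b^{\rho_2}$ for all $b\in B(F)$. By Lemma \ref{density} for $R=\Omega\times\Omega$, the map $g$ sends every member of the first family into every member of the second. But the members of our family span $V$, and by (G1) their intersection is zero. Thus $g=0$, a contradiction.

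Fix $e$, and apply what we have proved to a saturated elementary extension of $(F,e)$. By saturation there is a single $N$ with $D_t^Ne=0$ for all $t$. Polarizing, we get $D_{t_1}\cdots D_{t_N}e=0$ for all $t_1,\dots,t_N\in F$.

Suppose that $e$ is not linear. After applying some of the $D_t$, we may assume that it is still not linear and that $D_sD_te=0$ for all $s,t$. Each matrix entry of $e$ is then the sum of a scalar and a derivation of $F$. So
$$e(x)=e_0x+\sum_{i=1}^ke_i\,d_i(x),$$
where $d_1,\dots,d_k$ are linearly independent derivations acting on coordinates, the $e_i$ are matrices, and $e_1\neq0$.

Apply Lemma \ref{density} to $\mathcal L$, with $R=F[\varepsilon_1,\dots,\varepsilon_k]/(\varepsilon_i\varepsilon_j)_{i,j}$ and $\rho=\mathrm{id}+\sum\varepsilon_id_i$. A point of $\mathcal L_R$ over $(b,w)\in\mathcal L$ has a vector component $w+\sum\varepsilon_iw_i$. The closed condition $e_0w+\sum e_iw_i\in L_b$ holds on $\rho(\mathcal L(F))$, hence everywhere. Over a fixed $(b,w)$, we can change $w_1$ by any element of $T_w$ while keeping the other $w_i$ fixed. Therefore $e_1T_w\subset L_b$ for all $(b,w)\in\mathcal L$.

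In particular, $e_1L_b\subset L_b$ for all $b$. Differentiating this inclusion in a direction $\sigma\in\Sigma$ gives $\sigma(e_1w)=e_1\sigma(w)$ in $V/L_b$. The right side is zero, so $e_1w=0$ by \eqref{nonsing}. Thus $e_1=0$, a contradiction.
\end{proof}

\begin{proposition}\label{semilinear}
Every additive isomorphism $\phi:\Gamma(X)\to\Gamma(X')$ is standard.
\end{proposition}

\begin{proof}
A $\Rat$-subspace of $V(F)$ is dense in its $F$-span. So the maximal $F$-subspaces of $C$ are just the maximal $\Rat$-subspaces of $C(F)$, and $\phi$ maps them onto the maximal $F'$-subspaces of $C'$. For $t\in F$, the additive map $g_t:y\mapsto\phi(t\phi^{-1}(y))$ therefore preserves each of the latter. By Lemma \ref{linear} for $X'$, it is $F'$-linear.

Let $R$ be the $F'$-span of the $g_t$, and let $\rho(t)=g_t$. There is an $R$-linear map $\Phi:R^n\to V'(F')$ with $\Phi(\rho(x))=\phi(x)$ for all $x\in V(F)$. Put $Y=C\setminus\{0\}$. By Lemma \ref{density}, $\Phi$ maps $Y_R\subset R^n$ into $C'$. The image is dense, because it contains $C'(F')\setminus\{0\}$.

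The tangent spaces of $Y_R$ are $R$-submodules. By generic smoothness, so is the tangent space $T_u$ of $C'$ at a general point $u$. For $t\neq0$ the map $g_t$ is a linear automorphism of $C'$, and so
$$T_{g_tu}=g_tT_u=T_u.$$
By (G2), a general point of $C'$ is an eigenvector of $g_t$. As $C'$ is irreducible and spans $V'$, the map $g_t$ is a scalar $\tau(t)$.

Thus $\phi(tx)=\tau(t)\phi(x)$ for a field embedding $\tau:F\to F'$. The same argument for $\phi^{-1}$ shows that $\tau$ is onto. Hence $\phi(x)=Tx^\tau$ with $T$ invertible, and $T$ carries $X^\tau$ onto $X'$ because rational points are dense.
\end{proof}

\subsection{Wrapping the proof up}

Let $\phi$ be as in Theorem \ref{main}. If $\phi(x)=\phi(y)$, then $x$ and $y$ have the same neighbours. Taking closures gives $x+C=y+C$, so $x=y$ by (G1). Thus $\phi$ is an isomorphism of graphs, and so is $\phi-\phi(0)$. The latter is additive by Proposition \ref{additive}, and hence standard by Proposition \ref{semilinear}. This proves Theorem \ref{main}. \qed

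\section{Adjacency preservers over finite fields}

We now deduce Theorem \ref{finite}. Suppose that it fails for some $N$ and $d$. Then there are counterexamples $(F_i,F_i',X_i,X_i',\phi_i)$ in which both characteristics tend to infinity. We may assume that the two ambient dimensions, and the numbers and degrees of the defining forms, do not depend on $i$. Let $(F,F',X,X',\phi)$ be a non-principal ultraproduct of these data.

The fields $F$ and $F'$ have characteristic zero. They are large: an ultraproduct of large fields is large, and so is an ultraproduct of finite fields of growing order, by the Lang--Weil estimates. The geometric conditions in $(*)$ are constructible conditions on the coefficients of the defining forms, and the existence of a rational point is a first-order condition. So $X$ and $X'$ satisfy $(*)$. Finally, $\phi$ is surjective and preserves adjacency in both directions. By Theorem \ref{main}, it is standard.

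Being standard is a first-order property of these data. Indeed, in \eqref{standard} we have $b=\phi(0)$, the columns of $T$ are the images of the basis vectors under $\phi-b$, and $\tau(t)$ is the scalar with $\phi(tx)-b=\tau(t)(\phi(x)-b)$ for all $x$. By \L o\'s's theorem, some $\phi_i$ is standard. This contradiction proves Theorem \ref{finite}. \qed

\end{document}
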